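\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathsf x}
\newcommand{\z}{\mathsf z}
\newcommand{\kk}{\mathsf k}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Or}{\mathcal O}
\newcommand{\g}{\mathfrak g^{\mathfrak m}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\hs}{\underline{\sigma}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\au}[1]{\langle #1\rangle}

\begin{document}
\title[Zeta elements in all depths]{Zeta elements in all depths modulo $\x_1^2$ and multiple Eisenstein series}
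\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown gave explicit formulae for a choice of generators $\sigma_{2n+1}$ of the motivic Lie algebra of $\Z$ in depths at most four, and for a rational associator in depths at most three. We extend both to all depths in such a way that their action on $\Q\langle\langle \x_0,\x_1\rangle\rangle/(\x_1^2)$ is given by a single formula in Bernoulli numbers. In every fixed depth, this computes a proportion of the coefficients of $\sigma_{2n+1}$ which tends to $1$ with $n$. The proof rests on a wall-crossing formula for multiple Eisenstein series.
\end{abstract}
\maketitle

\section{Introduction}

A non-commutative product over a lattice of rank two can be taken by rows or by columns. We shall see that the two answers differ by an element of the motivic Galois group, and that when the lattice degenerates, this element can be computed by the Euler--Maclaurin formula. We describe the outcome from three points of view.

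\subsection{Zeta elements and rational associators}
The Lie algebra $\g$ of mixed Tate motives over $\Z$ embeds in the free Lie algebra on $\x_0,\x_1$, equipped with the Ihara bracket \cite{BrMTZ}. It is freely generated by zeta elements
$$\sigma_{2n+1}=\ad(\x_0)^{2n}\x_1+\hbox{terms of depth}\geq 2\ ,\qquad n\geq 1\ ,$$
where the depth is the degree in $\x_1$. They are only defined up to commutators. Brown \cite{BrZ} gave an explicit choice $\sigma^c_{2n+1}$ modulo depth $\geq5$, and an explicit rational associator $\tau$ modulo depth $\geq 4$. As in his paper, we put $\hs_{2n+1}=\frac{B_{2n}}{(2n)!}\sigma_{2n+1}$, where $\frac{x}{e^x-1}=\sum B_j\frac{x^j}{j!}$.

We do not truncate the depth. Instead we work in the algebra
$$\A=\Q\langle\langle \x_0,\x_1\rangle\rangle/(\x_1^2)\ ,$$
which has a topological basis of words without two \emph{adjacent} letters $\x_1$. Let $\z_k=\x_1\x_0^{k-1}$, and let $c,t$ be commuting variables. The formula has three steps. First, set
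\begin{equation}\label{F}
F=\sum_{r\geq 0}\ \sum_{\substack{k_1,\ldots,k_r\geq 2\\ j_1,\ldots,j_r\geq 0}}\ \prod_{i=1}^r\binom{m_i}{j_i}\frac{B_{j_i}(-t)^{j_i-1}}{m_i}\ \cdot\ \frac{\z_{k_1}\cdots\z_{k_r}}{c^{\,m_r}}\ ,\qquad m_i=\sum_{l\leq i}(k_l+j_l-1)\ .
\end{equation}
Second, let $b(c)=\frac{1}{e^c-1}+\frac12$, and let $\pr:\Q((c))\rightarrow c\,\Q[[c]]$ be the projection with kernel $\Q[b]$. Thus $\pr(1)=0$, and
$$\pr(c^{-k})=(-1)^k\sum_{j\geq 1}\binom{k+j-1}{j}\frac{B_{k+j}}{(k+j)!}\,c^j\qquad\hbox{for } k\geq 1\ .$$
Applying $\pr$ coefficientwise, and writing $f=F-1$, set
\begin{equation}\label{R}
R(c)=1-\pr(f)+\pr(f\,\pr(f))-\pr(f\,\pr(f\,\pr(f)))+\ldots\ .
\end{equation}
Expand $R(c+t)=\sum A_ic^i$ and $R(c)^{-1}=\sum \bar A_jc^j$. We shall see that
\begin{equation}\label{g}
g(\x_0)=\x_0\ ,\qquad g(\x_1)=\sum_{i,j\geq 0}\x_0^i\,A_i\,\bar A_j\,\x_1\,\x_0^j
\end{equation}
defines an automorphism $g$ of $\A$ with coefficients in $\Q((t))$. Third, let $\varphi=g-\mathrm{id}$. Write $[\ ]_-$ for the polar part in $t$ of a linear operator, and set
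\begin{equation}\label{Gamma}
\Gamma=\varphi-[\varphi]_-\,\varphi+\big[[\varphi]_-\,\varphi\big]_-\varphi-\ldots=\sum_j\Gamma_j\,t^j\ .
\end{equation}
Each matrix coefficient of $\Gamma_j$ is thereby written as a finite sum of products of Bernoulli numbers and ratios of factorials.

\begin{thm}\label{main}
There exist generators $\sigma_{2n+1}$ of $\g$, and an even rational associator $\Phi$ satisfying all motivic relations, with the following properties.
\begin{enumerate}
\item In $\A$, we have $\ \sum_{n\geq 1}\frac{1}{2n}[\hs_{2n+1},\x_1]=\Gamma_{-1}(\x_1)$.
\item In $\A$, we have $\ \Phi\,\x_1\Phi^{-1}=\x_1+\Gamma_0(\x_1)$.
\item In $\Q\langle\langle\x_0,\x_1\rangle\rangle$, we have $\sigma_{2n+1}\equiv\sigma^c_{2n+1}$ modulo depth $\geq5$, and $\Phi\equiv\tau$ modulo depth $\geq 4$.
\end{enumerate}
\end{thm}

For example, $R$ contains the term $-\frac{c}{12t}\z_2$. It contributes $-\frac1{12}[\x_0,\x_1\x_0\x_1]$ to $(1)$ and $-\frac1{12}\x_1\x_0\x_1$ to $(2)$. These are the images in $\A$ of $\frac1{24}[\sigma_3,\x_1]$ and of $-\frac1{24}[[\x_1,\x_0],\x_1]$.

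\begin{cor}\label{cor}
Let $\mathsf w=\x_0^{a_0}\x_1\x_0^{a_1}\cdots\x_1\x_0^{a_r}$ be a word of length $2n+1$ and of any depth $r$, with all $a_i\geq1$. Its coefficient in $\sigma_{2n+1}$ is $2n\,(2n)!/B_{2n}$ times the coefficient of $\mathsf w\x_1$ in $\Gamma_{-1}(\x_1)$.
\end{cor}

This covers $\binom{2n-r}{r}$ of the $\binom{2n+1}{r}$ words of depth $r$. The proportion tends to $1$ as $n\to\infty$ when $r$ is fixed, and even when $r=o(\sqrt n)$.

\subsection{A trigonometric formula}
The zeta elements become much simpler after conjugation by $\Phi$. Encode the depth $r$ part of a series $f$ by a commutative power series $f^{(r)}$, via $\x_0^{a_0}\x_1\cdots\x_1\x_0^{a_r}\mapsto y_0^{a_0}\cdots y_r^{a_r}$. Put $\partial_i=\partial/\partial y_i$. Following \cite{BrDepth}, call a function of $y_0,\ldots,y_r$ \emph{sparse} if it is killed by $\partial_0\cdots\partial_r$. We write $\sim$ for equality modulo sparse functions.

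\begin{thm}\label{trig}
Let $K=\Ad(\Phi)^{-1}\sum_{n\geq1}\hs_{2n+1}$, where $\Ad$ refers to the Ihara group law. Then for every $r\geq 1$,
$$K^{(r)}\ \sim\ \frac{(-1)^{r-1}}{r}\,D_r\ ,\qquad\hbox{where}\quad D_r=\sum_{i=0}^r y_i\prod_{j\neq i}b(y_i-y_j)\ .$$
\end{thm}

\subsection{Multiple Eisenstein series}
Let $L(c)=1+\sum_{k\geq2}\z_kc^{-k}$. The ordered product of the $L(c+\lambda)$, over the positive elements $\lambda$ of a lexicographically ordered lattice, is a generating series for multiple Eisenstein series. In \S\ref{wall} we rotate the half-plane which defines the order. Up to a factor independent of $c$, the product changes only by jumps at rational slopes, and each jump is the action of a rescaled single-valued associator. This is the reason why the elementary series $(\ref{Gamma})$ is motivic. We never solve the associator or double shuffle equations.

\subsection{Further remarks}
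\subsubsection{What is not proved}
One would like a closed formula for \emph{all} the coefficients of $\sigma_{2n+1}$ and $\Phi$. We do not obtain this. Beyond the depths treated by Brown, we have no formula for the coefficient of a general word containing $\x_1\x_1$, and we do not claim that theorem \ref{main} determines $\sigma_{2n+1}$ and $\Phi$ uniquely. See \S\ref{problems}.

\subsubsection{Earlier work}
Ecalle \cite{Ec} has another explicit choice of zeta elements in depth three, which is compared with Brown's in \cite{FHK}. The solutions to the double shuffle equations in all depths which are compared in \cite{MT} have poles. Canonical generators can be defined by orthogonality, and computed weight by weight \cite{D+}. Generators with real coefficients are given by integrals in \cite{BPP}. Some families of coefficients which are independent of all choices are known in every depth, for instance from \cite{Za,BrMTZ}. We know of no earlier formula of the above kind for rational generators beyond depth four. The recent proof of the Deligne--Drinfeld conjecture (see \cite{Wi}) is not used here.

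\subsubsection{Sources of the method}
Multiple Eisenstein series were introduced in \cite{GKZ}. Their summation by rows, and its relation to the motivic coaction, are in \cite{BT}, and rely on Bouillot's reduction of multitangent functions \cite{Bo}. Moving orders on the lattice are used by Bachmann and Kanno \cite{BK} and by Yu \cite{Yu}. Products ordered by slope are familiar from \cite{KS}. In depth one, our degeneration is the expansion of the period function of an Eisenstein series \cite{BC}. The group of pairs in \S\ref{pairs} is a variant of Ecalle's group GAXI \cite{Ec}. Formulae $(\ref{R})$ and $(\ref{Gamma})$ are instances of Atkinson's recursion \cite{At} for a Birkhoff factorisation \cite{CK}, a device also used to renormalise multiple zeta values at negative integers \cite{GPXZ}.

\section{Reminders on the motivic Galois action}
We follow the conventions of \cite{BrZ,BrDepth}. The weight of a word is its length.

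\subsection{The Ihara group}
Group-like series in $\x_0,\x_1$ in which $\x_0$ has coefficient zero form a group for the law $P\circ P'=P'(\x_0,P\x_1P^{-1})P$. Let $\au{P}$ be the automorphism $\x_0\mapsto\x_0$, $\x_1\mapsto P\x_1P^{-1}$ of $\A$. Then $\au{P\circ P'}=\au{P}\au{P'}$. For a Lie series $f$, we write $\au f$ for the derivation $\x_0\mapsto 0$, $\x_1\mapsto[f,\x_1]$. The series $P^{(r)}$ and $f^{(r)}$ are translation invariant.

The Ihara bracket is $\{f,h\}=d_fh-d_hf+hf-fh$. For $f,h$ of depths $r,s$, the product is $fh=f(y_0,\ldots,y_r)h(y_r,\ldots,y_{r+s})$, and
\begin{equation}\label{ihara}
d_fh=\sum_{i=0}^{s-1}\big(f(y_i,\ldots,y_{i+r})-f(y_{i+1},\ldots,y_{i+r+1})\big)\,h(y_0,\ldots,y_i,y_{i+r+1},\ldots,y_{r+s})\ .
\end{equation}
These formulae also define a Lie bracket on functions with poles. Constants in depth one are central.

\subsection{Motivic associators}
Let $Z$ be the Drinfeld associator. In it, $\z_{k_1}\cdots\z_{k_r}$ has coefficient $\sum_{0<n_1<\cdots<n_r}\prod n_i^{-k_i}$ when $k_r\geq2$. For $\gamma\in\C^\times$, put $Z_\gamma=Z(\x_0/\gamma,\x_1/\gamma)$.

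Let $U$ be the prounipotent subgroup of the Ihara group with graded Lie algebra $\g$. Let $\mathcal Y$ be the spectrum of the algebra of motivic multiple zeta values. It contains every $Z_\gamma$, and its points satisfy the associator and double shuffle equations. We use the following result \cite[theorem 1.1 and \S2]{BrMTZ}. The scheme $\mathcal Y$ is stable under the left action of $U$, and there is an isomorphism
\begin{equation}\label{Y}
\mathcal Y\cong U\times\mathbb A^1
\end{equation}
over $\Q$, compatible with this action and with the weight grading, whose second coordinate is $\zeta^{\mathfrak m}(2)$.

In particular, the orbit $U(\C)\circ Z_{2\pi i}$ is the fibre over $-\frac1{24}$. It contains an even rational point $\Phi_0$, which we fix. Also, $Z_\gamma$ and $Z_{-\gamma}$ lie in the same fibre, so
\begin{equation}\label{sv}
Z_\gamma=V_\gamma\circ Z_{-\gamma}\ ,\qquad\hbox{where}\quad V_\gamma=V_1(\x_0/\gamma,\x_1/\gamma)\in U(\C)\ .
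\end{equation}
The element $V_1$ is the single-valued associator of \cite{BrSV}. Like every element of $U$, it is $1$ plus terms of weight $\geq3$.

\section{Automorphisms modulo $\x_1^2$}\label{pairs}
For a commutative $\Q$-algebra $\kk$, let $\W(\kk)=\kk\langle\langle\z_2,\z_3,\ldots\rangle\rangle$. Let $\W^1(\kk)$ be the group of series with constant term $1$. We encode elements of $\W(\kk[[c]])$ by commutative power series, via $c^i\z_{k_1}\cdots\z_{k_r}\mapsto y_0^iy_1^{k_1-1}\cdots y_r^{k_r-1}$.

\subsection{Pairs}
Every basis word of $\A$ of positive depth is uniquely of the form $\x_0^i\,\mathsf w\,\x_1\x_0^j$, where $\mathsf w$ is a word in $\z_2,\z_3,\ldots$. A \emph{pair} consists of two elements $A=\sum A_ic^i$ and $\bar A=\sum\bar A_jc^j$ of $\W^1(\kk[[c]])$ such that $\Res_{c=0}\,\bar ALA=0$. It defines a continuous automorphism $\theta$ of $\W(\kk)$ by
$$\theta(\z_k)=\Res\,(c^{k-1}\bar ALA)=\sum_{i,j}\bar A_j\,\z_{i+j+k}\,A_i\ .$$
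Define $g(\x_0)$ and $g(\x_1)$ as in $(\ref{g})$. For every $k\geq1$ we have, in $\A$,
$$g(\x_1)\,\x_0^{k-1}g(\x_1)=\sum_{i,j}\x_0^iA_i\,\Res\,(c^{k-1}\bar ALA)\,\bar A_j\x_1\x_0^j\ .$$
Hence $g(\x_1)^2=0$, so $g$ is an automorphism, and $g(\mathsf w\x_1)=\sum\x_0^iA_i\theta(\mathsf w)\bar A_j\x_1\x_0^j$.

These automorphisms form a group $\G(\kk)$. Indeed, $g_1g_2$ and $g^{-1}$ come from the pairs
\begin{equation}\label{law}
\big(A_{g_1}\theta_1(A_{g_2}),\ \theta_1(\bar A_{g_2})\bar A_{g_1}\big)\qquad\hbox{and}\qquad\big(\theta^{-1}(A^{-1}),\ \theta^{-1}(\bar A^{-1})\big)\ .
\end{equation}
The automorphism $g$ determines $A(c)\bar A(c')$. It therefore determines the pair up to replacing it by $(AM,M^{-1}\bar A)$ with $M\in\W^1(\kk)$, which conjugates $\theta$ by $M$. We call a pair normalised if $A(0)=1$. The group $\G(\kk)$ acts on
$$\X(\kk)=\W^1(\kk[[c]])/\W^1(\kk)\qquad\hbox{by}\qquad g\cdot X=A\,\theta(X)\ .$$
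The coefficients of a class $X$ will always mean those of $X(c)X(0)^{-1}$.

For $P$ in the Ihara group, write $P\x_1=\sum\x_0^iA_i\x_1$ and $\x_1P^{-1}=\sum\bar A_j\x_1\x_0^j$ in $\A$. The relation $(\x_1P^{-1})(P\x_1)=0$ says that $(A,\bar A)$ is a pair, and it defines $\au P$. Thus $\au P\in\G$, and $A^{(r)}\sim P^{(r)}$. Let $U_{\A}\subset\G$ be the image of $U$. It is a closed subgroup, defined over $\Q$ and stable under the weight grading, and $U(\Q)\to U_\A(\Q)$ is surjective.

\subsection{Types}
For $S,S'\in\W^1(\kk((c)))$, say that $g\in\G(\kk)$ has \emph{type} $S\to S'$ if
$$\bar A\,S\,A=\theta(S')\ .$$
This does not depend on the choice of pair. By $(\ref{law})$, $g^{-1}$ then has type $S'\to S$. If $g'$ has type $S'\to S''$, then $gg'$ has type $S\to S''$.

\begin{lem}\label{free}
Let $h\in\G(\kk)$ have type $L\to L$, and let $X\in\X(\kk)$. The coefficients of $h$ are given by universal polynomials over $\Q$ in the coefficients of $X$ and of $h\cdot X$. In particular, $h\cdot X=X$ implies $h=1$.
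\end{lem}
\begin{proof}
Normalise the pair of $h$, take $X(0)=1$, and argue by induction on the depth $r$. The equation $\bar ALA=\theta(L)$ expresses $\theta(L)^{(r)}-A^{(r)}-\bar A^{(r)}$ in terms of the components of $A,\bar A$ of depth $<r$. Since $\theta(L)^{(r)}$ involves only negative powers of $c$, this determines both $\theta(L)^{(r)}$ and $A^{(r)}+\bar A^{(r)}$. We now know the $\theta(\z_k)$ in depths $\leq r$, so $h\cdot X=A\theta(X)$ determines $A^{(r)}$.
\end{proof}

For $\gamma\in\C^\times$, put
$$T_\gamma(c)=1+\sum_{k\geq2}\z_k\sum_{m\in\Z}(c+m\gamma)^{-k}\ .$$
We write $T=T_{2\pi i}=1+\sum_{k\geq2}\z_ke_k$. Here $e_k=\frac{(-\partial)^{k-1}}{(k-1)!}\,b$ and $\partial=d/dc$.

\begin{lem}\label{KZ}
The automorphism $\au{Z_\gamma}$ has type $L\to T_\gamma$, and comes from the pair
$$A=L(c+\gamma)L(c+2\gamma)\cdots\ ,\qquad \bar A=\cdots L(c-2\gamma)L(c-\gamma)\ .$$
Every element of $U_\A$ has type $L\to L$.
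\end{lem}
\begin{proof}
By homogeneity, take $\gamma=1$. By translation invariance, the coefficient of $\prod y_i^{k_i-1}$ in $Z^{(r)}(c,y_1,\ldots,y_r)$ is $\sum_{0<n_1<\cdots<n_r}\prod(n_i+c)^{-k_i}$ when all $k_i\geq2$. This gives $A$. The formula for $\bar A$ follows, since $Z^{-1}$ is obtained from $Z$ by reversing all words and changing the signs of both letters.

The coefficients of $\bar ALA=\prod_{m\in\Z}L(c+m)$ are periodic and have poles only at integers, and this product tends to $1$ as $\mathrm{Im}\,c\to\pm\infty$. The same holds for $\theta(T_1)$, which has the same polar part at $0$. They are equal by Liouville's theorem. (This is the reduction of \cite{Bo}.)

It follows that $\au{V_1}=\au{Z_1}\au{Z_{-1}}^{-1}$ has type $L\to L$. The elements of $U_\C$ of this type form a closed subgroup which is stable under the grading. Its Lie algebra therefore contains the component of $\log V_1$ in each weight $2n+1$, whose depth one part is $2\zeta(2n+1)\,\ad(\x_0)^{2n}\x_1\neq0$. These components generate $\g\otimes\C$.
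\end{proof}

\section{The Euler--Maclaurin automorphism}
From now on, $g$ denotes the automorphism defined by $(\ref F)$--$(\ref g)$, and $\theta$ the corresponding automorphism of $\W$. The shift $c\mapsto c+t$ acts on $\Q((c))((t))$ as $e^{t\partial}$. Put
$$\beta(u)=b(u)-\frac1u\ ,\qquad \ell(u)=\int_0^u\beta=\sum_{n\geq1}\frac{B_{2n}}{2n\,(2n)!}\,u^{2n}\ .$$

\begin{prop}\label{EM}
The series $A=R(c+t)$ and $\bar A=R(c)^{-1}$ form a pair over $\Q((t))$, and $g$ has type $L\to T$. It is invariant under $(\x_0,\x_1,t)\mapsto(-\x_0,-\x_1,-t)$. With $u=y_1-y_0$, we have
\begin{equation}\label{depthone}
A^{(1)}\sim\frac{\ell(u)}t-\frac{\beta(u)}2+\frac{t\,\beta'(u)}{12}+O(t^2)\ .
\end{equation}
\end{prop}
\begin{proof}
For $k\geq2$, a preimage of $c^{-k}$ under $e^{t\partial}-1$ is
$$\sum_{j\geq0}\frac{B_j}{j!}(t\partial)^{j-1}c^{-k}=\sum_{j\geq0}\binom{k+j-1}{j}\frac{B_j(-t)^{j-1}}{k+j-1}\,c^{1-k-j}\ .$$
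Comparing with $(\ref F)$ word by word, we find that $F(c+t)=F(c)L(c)$. Next, $R=1-\pr(fR)$ by $(\ref R)$. Therefore
$$G:=FR=1+(1-\pr)(fR)$$
has coefficients in $\Q[b]((t))$, and $\bar ALA=G(c)^{-1}G(c+t)$.

The functions $1,e_1=b,e_2,\ldots$ form a basis of $\Q[b]$. Since $b'=\frac14-b^2$, the span of the $e_k$ with $k\geq2$ is the ideal $\partial\,\Q[b]=b'\Q[b]$. By Taylor's formula, $G(c+t)\equiv G(c)$ modulo this ideal. So $\bar ALA-1$ is a linear combination of the $e_k$ with $k\geq2$. Its residue is therefore zero, and comparing polar parts gives $\bar ALA=\theta(T)$.

Give $c,t$ weight $1$, and $\z_k$ weight $k$. Then $F$ is homogeneous of weight $0$. Since $b$ is odd, $\pr$ commutes with $c\mapsto-c$, and the invariance follows. Finally, $c^{-k}$ is congruent to $-(e_k-c^{-k})$ modulo $\Q[b]$, and $\sum_{k\geq1}(e_k-c^{-k})y_1^{k-1}=\beta(c-y_1)$. Hence $A^{(1)}\sim(1-e^{-t\partial})^{-1}\beta(c-y_1)$, which is $(\ref{depthone})$.
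\end{proof}

\section{Changing the order on a lattice}\label{wall}
\subsection{Statement}
Let $\Lambda\subset\C$ be a lattice. A basis $(\gamma,\gamma')$ orders $\Lambda$: the element $m\gamma+n\gamma'$ is positive if $n>0$, or if $n=0$ and $m>0$. Define
$$Q_{\gamma,\gamma'}=T_\gamma(c+\gamma')\,T_\gamma(c+2\gamma')\cdots\ ,\qquad X_{\gamma,\gamma'}=\au{Z_\gamma}\cdot Q_{\gamma,\gamma'}\ \in\ \X(\C)\ .$$
The factors of $Q_{\gamma,\gamma'}$ tend to $1$ exponentially fast. By lemma \ref{KZ}, $X_{\gamma,\gamma'}$ is the class of the increasing product of the $L(c+\lambda)$ over all positive $\lambda$, taken one row at a time. Since $T_\gamma=T_{-\gamma}$, equation $(\ref{sv})$ gives
\begin{equation}\label{jump}
X_{\gamma,\gamma'}=\au{V_\gamma}\cdot X_{-\gamma,\gamma'}\ .
\end{equation}

\begin{thm}\label{wc}
For every basis $(\omega_1,\omega_2)$ of $\Lambda$, we have $X_{\omega_2,\omega_1}=\au v\cdot X_{\omega_1,\omega_2}$, where
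$$v=\prod V_{m\omega_1-n\omega_2}\ \in\ U(\C)\ .$$
The product is taken for the Ihara law, over coprime $m,n\geq1$, with $n/m$ decreasing from left to right.
\end{thm}

The product converges absolutely in each weight, since $V_\gamma=1+O(|\gamma|^{-3})$. The lattice products, however, are only conditionally convergent. We must show that this causes no variation beyond the jumps $(\ref{jump})$.

\subsection{An estimate}
Fix $w\geq2$. We work in the finite-dimensional quotient of $\W(\C)$ by the words of weight $>w$, with a submultiplicative norm. By nilpotence, an ordered product of factors $(1+a_i)^{\pm1}$, where the $a_i$ have no constant term, has norm
\begin{equation}\label{nil}
\ll\big(1+\textstyle\sum\|a_i\|\big)^w\ .
\end{equation}
Let $c$ range over a small closed disc about $0$. For $0\leq\epsilon\leq1$ and $\lambda\neq0$, put $\chi_\lambda=\max(0,1-\epsilon|\lambda|)$ and
\begin{equation}\label{Llambda}
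L_\lambda=1+\chi_\lambda\big(L(c+\lambda)-1\big)=1+\chi_\lambda\lambda^{-2}\z_2+O(|\lambda|^{-3})\ .
\end{equation}
In this section, implied constants depend only on $\Lambda$ and $w$. Define the row products
$$E_0=\prod_{m\geq1}L_{m\gamma}\ ,\qquad E_n=\prod_{m\in\Z}L_{m\gamma+n\gamma'}\quad(n\geq1)\ ,$$
and let $E_n^*$ be the same products for the basis $(-\gamma,\gamma')$. Set
$$Y_{n,N}=(E_n\cdots E_N)(c)\,(E_n\cdots E_N)(0)^{-1}\ .$$

\begin{lem}\label{estimate}
The limit $X^\epsilon_{\gamma,\gamma'}=\lim_NY_{0,N}$ exists, and tends to $X_{\gamma,\gamma'}$ as $\epsilon\to0$. For all $\epsilon$ and all bases,
$$\|X^\epsilon_{\gamma,\gamma'}-X^\epsilon_{-\gamma,\gamma'}\|\ll|\gamma|^{-9/4}\ .$$
\end{lem}
\begin{proof}
\emph{Convergence.} For $n\geq1$, let $\lambda_n$ be a shortest vector in the $n$th row, and let $\rho_n=|\lambda_n|$. Then $n\ll|\gamma|\rho_n$, and $|\lambda_n+m\gamma|\asymp\rho_n+|m\gamma|$. With $d_n=\rho_n+|\gamma|$, it follows that
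\begin{equation}\label{rowsums}
\sum_{m\neq0}|\lambda_n+m\gamma|^{-2}\ll\frac1{|\gamma|d_n}\ ,\qquad\sum_{m\neq0}|\lambda_n+m\gamma|^{-3}\ll\frac1{|\gamma|d_n^2}\ .
\end{equation}
The first bound is $O(1/n)$, and the $\lambda_n$ are distinct lattice points. So the sum of $|\lambda|^{-2}$ over the rows $0,\ldots,N$ is $O(\log(N+2))$. By $(\ref{nil})$, any product of distinct factors from these rows, and its inverse, are $O(\log^w(N+2))$.

By $(\ref{Llambda})$, $\|E_N(c)E_N(0)^{-1}-1\|\ll\sum|\lambda|^{-3}$, summed over the $N$th row. Therefore
$$\|Y_{n,N}-Y_{n,N-1}\|\ll\sum_{\lambda\ \mathrm{in\ row}\ N}|\lambda|^{-3}\log^{2w}(2+|\gamma\lambda|)\ .$$
This is summable in $N$, uniformly in $\epsilon$. Each $E_n$ is continuous in $\epsilon$, so the first assertion follows. We also obtain $\|Y_{n,N}\|\ll\log^{2w}(2+|\gamma|)$.

\emph{Reversing one row.} Since $\chi_\lambda\lambda^{-2}$ is even, $\|E_0-E_0^*\|\ll|\gamma|^{-3}$. We claim that
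\begin{equation}\label{row}
\|E_n-E_n^*\|\ll|\gamma|^{-2}\rho_n^{-2}d_n^{-1}\leq(|\gamma|\rho_n)^{-5/2}\qquad\hbox{for } n\geq1\ .
\end{equation}
Drop the index from $\rho_n$ and $d_n$. Write $E_n=P_-MP_+$, where $M=L_{\lambda_n}$, and $P_\pm$ are the products of the $L_{\lambda_n+m\gamma}$ over $\pm m>0$. By $(\ref{Llambda})$,
$$\|[L_\lambda,L_\mu]\|\ll|\lambda|^{-2}|\mu|^{-3}+|\lambda|^{-3}|\mu|^{-2}\ .$$
So by $(\ref{rowsums})$, reversing the factors of $P_\pm$ changes it by $O(|\gamma|^{-2}d^{-3})$, and $[P_-,P_+]$ satisfies the same bound. Up to an error of this size, $E_n-E_n^*$ equals
\begin{equation}\label{three}
P_-MP_+-P_+MP_-=[P_--P_+,M]P_++[P_+,M](P_+-P_-)+M[P_-,P_+]\ .
\end{equation}
The middle term is $O(|\gamma|^{-2}d^{-2}\rho^{-2})$.

For the first term, write $P_\pm=1+\alpha_\pm\z_2+O(|\gamma|^{-1}d^{-2})$. Here $\alpha_\pm$ is the sum of $\chi_\lambda\lambda^{-2}$ over $\lambda=m\gamma\pm\lambda_n$ with $m\geq1$. We have $|\chi_\lambda-\chi_\mu|\leq|\lambda-\mu|/\min(|\lambda|,|\mu|)$ for every $\epsilon$. Comparing the two sums term by term gives $\alpha_+-\alpha_-\ll\rho|\gamma|^{-1}d^{-2}$. Since $[\z_2,M]=O(\rho^{-3})$ and $M-1=O(\rho^{-2})$, the first term of $(\ref{three})$ is $O(|\gamma|^{-1}d^{-2}\rho^{-2})$. As $d\geq|\gamma|$ and $d\geq\rho$, this proves $(\ref{row})$.

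\emph{Reversing all rows.} In $Y_{0,N}$, replace $E_n$ by $E^*_n$ successively for $n=0,1,\ldots,N$. With $\Pi=E_0^*\cdots E_{n-1}^*$, the change at the $n$th step is
$$\Pi(c)\Big(E_n^*(c)\,Y_{n+1,N}\,E_n^*(0)^{-1}-E_n(c)\,Y_{n+1,N}\,E_n(0)^{-1}\Big)\Pi(0)^{-1}\ .$$
The total change is therefore
$$\ll\log^{2w}(2+|\gamma|)\Big(|\gamma|^{-3}+\sum_{\lambda\in\Lambda\smallsetminus0}|\gamma\lambda|^{-5/2}\log^{2w}(2+|\gamma\lambda|)\Big)\ll|\gamma|^{-9/4}\ .\qedhere$$
\end{proof}

\subsection{Proof of theorem \ref{wc}}
For irrational $\xi>0$, order $\Lambda$ by the linear form $p\omega_1+q\omega_2\mapsto q+\xi p$. As $\xi\to0$ and $\xi\to\infty$, this order tends to those of the bases $(\omega_1,\omega_2)$ and $(\omega_2,\omega_1)$ respectively. As $\xi$ tends to $n/m$ from below and from above, it tends to those of $(-\gamma,\gamma')$ and $(\gamma,\gamma')$ respectively, where $\gamma=m\omega_1-n\omega_2$ and $\gamma'$ is suitably chosen. Denote the corresponding series by $X^\epsilon(0^+)$, $X^\epsilon(\infty^-)$ and $X^\epsilon(\xi^\mp)$. For rational $\xi>0$, put $J^\epsilon_\xi=X^\epsilon(\xi^+)-X^\epsilon(\xi^-)$.

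If $\epsilon>0$, only finitely many $L_\lambda$ differ from $1$, and their order changes at finitely many slopes. Hence, for $\xi_1<\xi_2$ in $\Q_{\geq0}\cup\{\infty\}$,
$$X^\epsilon(\xi_2^-)-X^\epsilon(\xi_1^+)=\sum_{\xi_1<\xi<\xi_2}J^\epsilon_\xi\ .$$
Since $\sum|\gamma|^{-9/4}<\infty$, lemma \ref{estimate} and dominated convergence give the same identity for $\epsilon=0$.

Now truncate in powers of $c$ also. Using normalised pairs, the $\au{V_\gamma}$ act on a finite-dimensional space by linear operators $1+O(|\gamma|^{-3})$, so all their finite products are uniformly bounded. Let $I$ be a finite set of slopes, and $v_I$ the corresponding partial product of $v$. Use $(\ref{jump})$ at the slopes in $I$, and the above identity between them. This gives
$$\|X_{\omega_2,\omega_1}-\au{v_I}\cdot X_{\omega_1,\omega_2}\|\ll\sum_{\xi\notin I}\|J^0_\xi\|\ .$$
The right-hand side tends to $0$ as $I$ exhausts $\Q_{>0}$. \qed

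\section{Zeta elements and a rational associator in all depths}
\subsection{Degeneration of the lattice}
We take $\Lambda=2\pi i\,\Z+t\,\Z$ and let $t\to0^+$. Call a function on $(0,1)$ \emph{moderate} if it is $O(t^{-M})$ as $t\to0$ for some $M$. Let $\Or$ be the ring of moderate complex functions, modulo those which are $O(t^M)$ for all $M$. By Borel's lemma, every formal Laurent series is the asymptotic expansion of a unique element of $\Or$. This embeds $\C((t))$ in $\Or$.

\begin{lem}\label{asym}
The coefficients of $Q_{t,2\pi i}$ and $Q_{2\pi i,t}$ are moderate. In $\X(\Or)$, we have
$$Q_{t,2\pi i}=1\qquad\hbox{and}\qquad g\cdot Q_{2\pi i,t}=\au{Z_t}\cdot1\ .$$
\end{lem}
\begin{proof}
Work modulo weight $>w$. By Cauchy's inequalities, it suffices to give estimates on the disc $|c|\leq t/2$. There, $T_t(c+2\pi in)=1+O(t^{-w}e^{-4\pi^2n/t})$, which gives the first equality. We also have $\sum_{n\geq1}\|T(c+nt)-1\|\ll t^{-w}$, so $Q_{2\pi i,t}$ is moderate by $(\ref{nil})$.

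By $(\ref R)$, the coefficient in $R$ of any word and any power of $t$ lies in $\Q[b,c^{-1}]\cap\Q[[c]]$. On the half-strip $\mathrm{Re}\,c\geq0$, $|\mathrm{Im}\,c|\leq1$, such a function is holomorphic and has a limit at infinity, and its derivatives of positive order are $O((1+|c|)^{-2})$. The poles of $R$ and $\theta$ in $t$ have order at most $w$. Let $R_N$ and $\theta_N$ be obtained by truncating $R$ and the $\theta(\z_k)$ after $t^N$, and put
\begin{align*}
\delta(c)&=L(c)R_N(c+t)-R_N(c)\,\theta_N(T)(c)\\
&=(L-1)R_N(c+t)+\big(R_N(c+t)-R_N(c)\big)-R_N(c)\big(\theta_N(T)-1\big)\ .
\end{align*}
Without truncation, this vanishes as a formal series in $t$, by proposition \ref{EM}. Apply Taylor's formula with remainder to $R_N(c+t)$ in the second line. All terms of order $\leq N-w$ in $t$ cancel, and on the half-strip we obtain
$$\|\delta(c)\|\ll_Nt^{N-w}\big(|c|^{-2}+|c|^{-w}\big)\ .$$
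Hence $\sum_{n\geq1}\|\delta(c+nt)\|\ll_Nt^{N-2w}$ for $|c|\leq t/2$. Telescoping, and bounding the partial products by $(\ref{nil})$, gives
$$\prod_{n\geq1}L(c+nt)\cdot R_N(\infty)=R_N(c+t)\,\theta_N(Q_{2\pi i,t})+O(t^{N-M})\ ,$$
where $M$ depends only on $w$. Divide each side on the right by its value at $c=0$. This removes $R_N(\infty)$, and increases $M$ by an amount depending only on $w$. Since $N$ is arbitrary, the second equality follows.
\end{proof}

\begin{prop}\label{motivic}
We have $g\,\au{\Phi_0}^{-1}\in U_\A\big(\Q((t))\big)$.
\end{prop}
\begin{proof}
Let $h=\au{Z_{2\pi i}}\,g^{-1}\in\G(\C((t)))$. It has type $L\to L$, by lemma \ref{KZ} and proposition \ref{EM}. By lemma \ref{asym}, we have in $\X(\Or)$
$$h\cdot X_{t,2\pi i}=\au{Z_{2\pi i}}\,g^{-1}\au{Z_t}\cdot1=\au{Z_{2\pi i}}\cdot Q_{2\pi i,t}=X_{2\pi i,t}\ .$$
On the other hand, theorem \ref{wc} gives for each $t$ an element $v(t)\in U_\A(\C)$ which sends $X_{t,2\pi i}$ to $X_{2\pi i,t}$. By lemma \ref{free}, the coefficients of $h$ and of $v(t)$ are the same polynomials in the coefficients of these two points. So those of $v(t)$ are moderate, and equal to those of $h$ in $\Or$.

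It follows that $h$ satisfies the equations defining $U_\A$. Since $Z_{2\pi i}\in U(\C)\circ\Phi_0$, so does $g\au{\Phi_0}^{-1}$, and the latter has coefficients in $\Q((t))$.
\end{proof}

\subsection{Proof of theorem \ref{main}, (1) and (2)}
A $\Q((t))$-point of a prounipotent group factors uniquely as $v_-v_+$, where $v_+$ has coefficients in $\Q[[t]]$, and $v_-$ has coefficients in $\Q[t^{-1}]$ and equals $1$ at $t=\infty$. This follows by induction along a central series. Apply it to $g\au{\Phi_0}^{-1}$ in $U_\A$. We obtain
\begin{equation}\label{birk}
g=g_-g_+\ ,\qquad g_-\in U_\A(\Q[t^{-1}])\ ,\qquad g_+\in U_\A(\Q[[t]])\,\au{\Phi_0}\ .
\end{equation}
The operator $\Gamma'=g_+-g_-^{-1}=g_-^{-1}\varphi$ has polar part $1-g_-^{-1}$. Hence $\Gamma'=(1-[\Gamma']_-)\varphi$. Since $\varphi$ increases the depth, iterating this equation shows that $\Gamma'=\Gamma$. Therefore $\Gamma_{-1}$ is the coefficient of $t^{-1}$ in $\log g_-$, and $1+\Gamma_0=g_+(0)$.

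Thus $\Gamma_{-1}=\au f$ for some $f$ in the completion of $\g$, and $1+\Gamma_0=\au\Phi$ for some $\Phi=v\circ\Phi_0$ with $v\in U(\Q)$. By the invariance in proposition \ref{EM}, $\Gamma_{-1}$ is odd and $\Gamma_0$ is even for the weight grading. We may therefore discard the even part of $f$ and the odd part of $\log v$. This proves (2).

Write $f=\sum\frac1{2n}\hs_{2n+1}$, with $\hs_{2n+1}\in\g$ of weight $2n+1$. By $(\ref{depthone})$, $f^{(1)}\sim\ell(u)$. Since $u^{2n}$ is not sparse for $n\geq1$, we get $\hs^{(1)}_{2n+1}=\frac{B_{2n}}{(2n)!}u^{2n}$. So these elements generate $\g$ and have the required normalisation. This proves (1), and corollary \ref{cor} follows by taking the coefficient of $\mathsf w\x_1$. \qed

\section{Zeta elements via a differential equation}\label{ode}
A dot will denote the derivation which multiplies a homogeneous element by its weight, where $\x_0,\x_1,c,t$ all have weight $1$. It acts on automorphisms by commutators, and on pairs componentwise. Put
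$$\eta=g^{-1}\dot g=\sum_j\eta_j\,t^j\ .$$
For $\xi$ in the Lie algebra of $\G$, let $a(\xi)$ be the first component of its normalised infinitesimal pair. It is the tangent vector $\xi\cdot1$ at the point $1\in\X$. For a Lie series $f$, we have $a(\au f)\sim f$.

\begin{lem}\label{eta}
We have $a(\eta_j)=0$ for $j\leq-2$, and
$$a(\eta_{-1})^{(r)}\sim\frac{(-1)^{r-1}}rD_r\ ,\qquad a(\eta_0)^{(2)}\sim\Big(\frac{\partial_1}6+\frac{\partial_2}3\Big)D_2\ .$$
\end{lem}
\begin{proof}
By $(\ref{law})$, $a(\eta)=\pr\,\theta^{-1}(A^{-1}\dot A)$. The series $G_+=G(c+t)=F(c+t)A$ has coefficients in $\Q[b]((t))$, and $F(c+t)$ has weight $0$. Therefore
$$A^{-1}\dot A=G_+^{-1}\dot G_+\equiv c\,G_+^{-1}\partial G_+\pmod{\Q[b]((t))}\ .$$
So $a(\eta)=\pr(c\,\Omega)$, where $H=\theta^{-1}(G_+)$ and $\Omega=H^{-1}\partial H$.

Since $G(c+t)=G(c)\theta(T)$, we have $H(c+t)=H(c)T(c+t)$. This gives an identity of operators
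$$e^{t(\partial+\Omega)}=H^{-1}e^{t\partial}H=e^{t\partial}\,T\ .$$
Let $\mathcal L=\log T$. By the Baker--Campbell--Hausdorff formula,
$$t\,\Omega=\mathcal L+t\Big(\tfrac12\mathcal L'-\tfrac1{12}[\mathcal L,\mathcal L']+\hbox{terms of depth}\geq3\Big)+O(t^2)\ .$$
Put $b_i=b(c-y_i)$. Up to terms independent of one of $y_1,\ldots,y_r$, we have $\mathcal L^{(r)}=\frac{(-1)^{r-1}}rb_1\cdots b_r$. In the same sense, the depth two part of the coefficient of $t$ is
$$-\tfrac16b_1'b_2-\tfrac13b_1b_2'=\big(\tfrac16\partial_1+\tfrac13\partial_2\big)(b_1b_2)\ .$$

It remains to see that $\phi(c)=c\,b_1\cdots b_r$ satisfies $\pr(\phi)\sim D_r$. Integrate over a small circle enclosing $y_1,\ldots,y_r$ but not $c=y_0$. By the residue theorem,
$$\phi(c)-\frac1{2\pi i}\oint\phi(c')\,b(c-c')\,dc'=D_r\ .$$
The Taylor coefficients in $y_1,\ldots,y_r$ of the subtracted term lie in $\Q[b]$. The function $D_r$ is holomorphic at the origin, because its residues along $y_i=y_j$ cancel. This proves the claim.
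\end{proof}

\begin{proof}[Proof of theorem \ref{trig}]
Put $g_0=\au\Phi$. Since $g\in U_\A(\Q((t)))\,g_0$, each $g_0\eta_jg_0^{-1}$ with $j\neq0$ lies in the Lie algebra of $U_\A$. For $j\leq-2$ it fixes the point $g_0\cdot1$, by lemma \ref{eta}. It is therefore zero, by lemma \ref{free} over the dual numbers. So $\eta$ has at most a simple pole.

Differentiating $(\ref{birk})$ gives
\begin{equation}\label{gauge}
g_-^{-1}\dot g_-=g_+\,\eta\,g_+^{-1}-\dot g_+\,g_+^{-1}\ .
\end{equation}
The dot multiplies $t^{-1}\hs_{2n+1}$ by $2n$. Comparing coefficients of $t^{-1}$, we find that $\au{\sum\hs_{2n+1}}=g_0\,\eta_{-1}\,g_0^{-1}$. Hence $\eta_{-1}=\au K$, and lemma \ref{eta} concludes the proof.
\end{proof}

\section{Comparison with the canonical elements in low depths}
It remains to prove theorem \ref{main} (3).

\subsection{Sparse solutions to the linearised double shuffle equations}
Let $\ls^r$ be the space of solutions to these equations in depth $r$. It contains the depth $r$ graded piece of $\g$. For $r\geq2$, two solutions to the double shuffle equations which agree in depths $<r$ differ in depth $r$ by an element of $\ls^r$. By \cite[\S6]{BrDepth}, every $f\in\ls^r$ has even degree (the parity theorem), and satisfies
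$$f(y_0,\ldots,y_r)=f(y_1,\ldots,y_r,y_0)=(-1)^{r+1}f(y_r,\ldots,y_0)\ .$$
Put $u_i=y_i-y_{i-1}$, with indices modulo $r+1$, so that $\sum u_i=0$.

\begin{lem}\label{sparse}
A sparse element of $\ls^2$, or of $\ls^3$ in weight $\geq7$, is zero.
\end{lem}
\begin{proof}
Let $f$ be homogeneous of even degree $n$. On translation invariant polynomials, the $\partial_i$ act as pairwise non-proportional constant vector fields. So the kernel of their product is the sum of their kernels. Average such a decomposition of $f$ over the symmetries above. For $r=2$, cyclic averaging gives $f=\alpha\sum u_i^n$, and reversal forces $\alpha=0$.

For $r=3$ we have $n\geq4$, and we obtain $f=\sum_i\phi(u_i,u_{i+1})$ with $\phi$ symmetric. The shuffle equation says that the sum of the values of $f$ at $(u_1,u_2,u_3)$, $(u_2,u_1,u_3)$ and $(u_2,u_3,u_1)$ is zero. This means that
$$\sum_{0\leq i<j\leq3}\phi(u_i,u_j)=0\ .$$
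Apply the five operators $\partial_{u_k}-\partial_{u_l}$ with $\{k,l\}\neq\{0,3\}$. Only the term $\phi(u_1,u_2)$ survives, so it is killed by $\partial_{u_1}^2\partial_{u_2}^2(\partial_{u_1}-\partial_{u_2})$. Hence
$$\phi=\alpha(u_1^n+u_2^n)+\alpha'(u_1^{n-1}u_2+u_1u_2^{n-1})+\alpha''(u_1+u_2)^n\ .$$
The shuffle equation becomes $(3\alpha-\alpha')\sum u_i^n+\alpha''\sum_{i<j}(u_i+u_j)^n=0$. Evaluating at $(1,-1,0,0)$ and $(1,1,-1,-1)$ gives $\alpha''=0$ and $\alpha'=3\alpha$. Finally, the linearised stuffle equation at $y=(0,1,1,1)$ gives $0=f(0,1,1,1)=4\alpha-2\alpha'$. Thus $f=0$.
\end{proof}

\subsection{Brown's formulae}
Write $b_{ij}=b(y_j-y_i)$, and recall that
\begin{equation}\label{cot}
b_{ij}b_{jk}=(b_{ij}+b_{jk})\,b_{ik}-\tfrac14\ .
\end{equation}
Let $\tilde s^{(1)}=\frac12b_{01}$ and $\tilde s^{(2)}=\frac1{12}b_{02}(b_{01}-b_{12})$. Let $s$ be given by the same formulae with $1/u$ in place of $b(u)$. Put $\kappa=u\,b(u)-1=D_1-1$ and $C=\frac1{12}\{u^{-2},\ell\}$. In terms of generating series, and with exponentials taken in the Ihara group, the definitions in \cite[\S\S5, 7]{BrZ} read
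\begin{align}
\tau&\equiv e^C\circ e^s\circ e^{-\tilde s}&&\hbox{modulo depth}\geq3\ ,\label{tau}\\
\textstyle\sum_n\hs^c_{2n+1}&\equiv e^{\ad\,C}e^{\ad\,s}\kappa&&\hbox{modulo depth}\geq4\ ,\label{sigmac}
\end{align}
except that the term of weight $3$ and depth $3$ is to be omitted from $(\ref{sigmac})$. It is shown there that $\tau$ is an even solution to the double shuffle equations in depths $\leq3$, and that the $\sigma^c_{2n+1}$ lift to $\g$. We fix such lifts.

\subsection{The associator}
Since $\Phi$ is even and motivic, Euler's formula gives $\Phi^{(1)}=-\frac12\beta=\tau^{(1)}$. Write $g_+=g_0(1+t\au\nu+\ldots)$, where $\Ad(\Phi)\nu$ lies in the completion of $\g$. By $(\ref{depthone})$, the even series $\nu^{(1)}$ equals $\frac1{12}\beta'$ up to a constant. The coefficient of $t^0$ in $(\ref{gauge})$ reads
$$g_0^{-1}\dot g_0=\eta_0+[\au\nu,\eta_{-1}]\ .$$
By lemma \ref{eta} and $(\ref{tau})$, the logarithmic derivatives in the Ihara group therefore satisfy
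\begin{align*}
(\Phi^{-1}\dot\Phi)^{(2)}&\sim\big(\tfrac16\partial_1+\tfrac13\partial_2\big)D_2+\tfrac1{12}\{b'+u^{-2},\kappa\}\ ,\\
(\tau^{-1}\dot\tau)^{(2)}&=\tfrac1{12}\{u^{-2},\kappa\}-\dot{\tilde s}^{(2)}-\tfrac18\{b,\kappa'\}\ .
\end{align*}
The difference of the left-hand sides is $\dot\Phi^{(2)}-\dot\tau^{(2)}$.

Put $p=b_{01}$, $q=b_{12}$, $z=b_{02}$, and write $\dot p=p+u_1p'$, and likewise for $q$ and $z$. By $(\ref{cot})$, $D_2=(u_2q-u_1p)z+\frac14y_1$. So $24$ times the difference of the right-hand sides is the sum of
\begin{align*}
(4\partial_1+8\partial_2)D_2&=1+4(\dot q-\dot p)z+8(u_2q-u_1p)z'\ ,\\
2\{b',\kappa\}&=2(p'-q')(u_1+u_2)z+2(u_2q-u_1p)z'+2u_1pq'-2u_2p'q\ ,\\
24\,\dot{\tilde s}^{(2)}&=2(p-q)\dot z+2(\dot p-\dot q)z\ ,\\
3\{b,\kappa'\}&=3(p-q)\dot z-3(\dot p-\dot q)z+3\dot pq-3p\dot q\ .
\end{align*}
This sum equals
$$1+\big((3u_1-2u_2)\partial_{u_1}+(2u_1-3u_2)\partial_{u_2}\big)(pq-pz-qz)\ ,$$
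which is $1$ by $(\ref{cot})$. Thus $\Phi^{(2)}-\tau^{(2)}$ is sparse, and it vanishes by lemma \ref{sparse}. Now $\Phi^{(3)}-\tau^{(3)}$ lies in $\ls^3$ and has only even weights, so it vanishes by the parity theorem.

\subsection{The zeta elements}
We claim that
\begin{equation}\label{D3}
\{b,D_2\}\sim-2D_3\qquad\hbox{and}\qquad\{12\,\tilde s^{(2)},D_1\}\sim D_3\ .
\end{equation}
Each side is of the form $\sum y_iP_i$, where $P_i$ is a cubic polynomial in the $b_{jk}$. A term $y_ib_{jk}$ is sparse, so we may use $(\ref{cot})$ without its constant. By the symmetry $y_i\leftrightarrow y_{3-i}$, it is enough to compare $P_0$ and $P_1$. For $D_3$ they are $-b_{01}b_{02}b_{03}$ and $b_{01}b_{12}b_{13}$. By $(\ref{ihara})$, for the first bracket they are
\begin{align*}
P_0&=b_{03}b_{12}(b_{01}-b_{02})+b_{01}b_{23}(b_{02}-b_{03})\ ,\\
P_1&=-2b_{01}b_{12}b_{13}+b_{01}b_{23}(b_{13}-b_{12})+b_{12}b_{03}(b_{01}+b_{13})\ ,
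\end{align*}
and for the second bracket they are
\begin{align*}
P_0&=b_{03}(b_{02}b_{12}-b_{01}b_{23})+b_{13}(b_{03}-b_{01})(b_{12}-b_{23})\ ,\\
P_1&=b_{01}b_{13}(b_{12}-b_{23})-b_{03}(b_{01}+b_{12})(b_{02}-b_{23})+b_{03}b_{12}(b_{01}-b_{13})\ .
\end{align*}
Reducing these by $(\ref{cot})$ gives $(\ref{D3})$. In the same way, $\{b,D_1\}+D_2$ is a linear form. Therefore
$$\big(e^{\ad\,\tilde s}\kappa\big)^{(3)}=\{\tilde s^{(2)},D_1\}+\tfrac18\{b,\{b,D_1\}\}\sim\big(\tfrac1{12}+\tfrac14\big)D_3\sim K^{(3)}\ ,$$
where the last step is theorem \ref{trig}.

Since $\Phi\equiv\tau$ modulo depth $\geq3$, equations $(\ref{tau})$ and $(\ref{sigmac})$ show that, in weights $>3$, the left-hand side is the depth three part of $\Ad(\Phi)^{-1}\sum\hs^c_{2n+1}$. The difference $\sigma_{2n+1}-\sigma^c_{2n+1}$ has depth $\geq3$ by the parity theorem, and it is zero for $n\leq2$ since $\g$ has dimension one in those weights. We have just shown that its depth three part is sparse. This part vanishes by lemma \ref{sparse}, and the depth four part then vanishes by parity. This completes the proof of theorem \ref{main}. \qed

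\subsection{Some open problems}\label{problems}
\begin{enumerate}
\item Find a closed formula for the remaining coefficients. The argument of this section does not extend, because lemma \ref{sparse} is false in depth four: the exceptional elements attached in \cite{BrDepth} to period polynomials of cusp forms are sparse.
\item Compute the images of the generators of theorem \ref{main} in the derivation algebra of the punctured Tate curve, and compare them with the expansions in \cite{D+}.
\end{enumerate}

\end{document}
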